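\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.3in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\, \mathrm{d}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\numberwithin{equation}{section}

\title[The $\phi^4$ kink with large variations of the speed]{Asymptotic stability and wobbling of the $\phi^4$ kink for large, rough, or slowly decaying variations of the speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study odd perturbations of the kink in the one-dimensional $\phi^4$ model with an even, position-dependent propagation speed. Snelson proved asymptotic stability in the energy space when the speed is a small, twice differentiable, exponentially localized perturbation of a constant. We treat speeds of bounded variation, and require exponential localization only of their decreasing part. In this class we prove asymptotic stability for every speed whose oscillation on the scale of the kink is small, however large its total variation. We also prove it for every bell-shaped speed of any height, for all but finitely many widths. Some condition at infinity is necessary: we construct smooth speeds, tending to $1$ and arbitrarily close to $1$ in $C^k$, for which the kink is a limit of time-periodic solutions.
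\end{abstract}
\maketitle

\section{Introduction}

The $\phi^4$ model in a medium with propagation speed $c(x)$ is
\begin{equation}\label{e:main}
\partial_t^2\phi - c^2(x)\partial_x^2\phi = \phi - \phi^3, \qquad (t,x)\in \R\times\R .
\end{equation}
In this paper a \emph{speed} is an even measurable function bounded above and below by positive constants. With $m=c^{-2}$ and $W(s)=\frac14(1-s^2)^2$, the conserved energy is
\[
\int \Big(\frac m2(\partial_t\phi)^2+\frac12(\partial_x\phi)^2+mW(\phi)\Big)\dd x .
\]
For every speed there is exactly one odd stationary solution $K$ that is positive for $x>0$ and tends to $1$ at $+\infty$ (Lemma \ref{l:kink}). We call it the kink. For $c\equiv1$ it is $H(x)=\tanh(x/\sqrt2)$.

We say that $K$ is \emph{asymptotically stable} if there are $\eps_0,C>0$ with the following property. Whenever $(\phi-K,\partial_t\phi)|_{t=0}$ is odd and has norm $\eps<\eps_0$ in $H^1\times L^2$, the solution is global, this norm stays below $C\eps$, and for every bounded interval $I$,
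\begin{equation}\label{e:AS}
\lim_{t\to\pm\infty}\|(\phi(t)-K,\partial_t\phi(t))\|_{H^1(I)\times L^2(I)}=0 .
\end{equation}
Kowalczyk, Martel and Mu\~noz \cite{KMM} proved this for $c\equiv1$. Snelson \cite{Sn} extended their theorem to variable speeds. In terms of the travel time and the drift coefficient,
\[
y(x)=\int_0^x\frac{\dd s}{c(s)},\qquad b=\frac{d}{dy}\log c,
\]
his hypothesis is
\begin{equation}\label{e:Sn}
|b(y)|\lesssim\delta e^{-\sqrt2|y|},\qquad |b'(y)|\lesssim \delta,\qquad \delta\ll1 .
\end{equation}
His proof perturbs the virial inequality of \cite{KMM}, and he points out that large deviations of $c$ would probably call for different functionals.

We replace \eqref{e:Sn} by a condition that involves no smallness, no continuity and no prescribed rate. A speed is \emph{admissible} if it has bounded variation and, with $dc=dc_+-dc_-$ the Jordan decomposition on $(0,\infty)$,
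\begin{equation}\label{e:adm}
\int_0^\infty e^{\kappa x}\dd c_-(x)<\infty\qquad\text{for some }\kappa>0 .
\end{equation}
We take such speeds to be right-continuous on $[0,\infty)$. An admissible speed may jump, and it may increase to its limit arbitrarily slowly. Our first result is the following.

\begin{theorem}\label{t:slow}
There is an absolute constant $\delta>0$ such that the kink is asymptotically stable for every admissible speed satisfying
\begin{equation}\label{e:slow}
|\log c(x)-\log c(x')|\le\delta\qquad\text{whenever } x,x'\geq 0 \text{ and } |y(x)-y(x')|<1 .
\end{equation}
\end{theorem}

Condition \eqref{e:slow} holds if $\|b\|_{L^\infty}\le\delta$, which places no bound on $\sup c/\inf c$. It also holds if $\|\log c\|_{L^\infty}\le\delta/2$, which places no bound on $b$. In particular Theorem \ref{t:slow} contains the main theorem of \cite{Sn}; see Remark \ref{r:uniform} for the uniformity of $\eps_0$. The second result allows large variations on the scale of the kink itself.

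\begin{theorem}\label{t:large}
Let $c$ be any admissible speed, and let $\mathcal E$ be the set of $\ell>0$ for which the kink of the speed $c(x/\ell)$ is not asymptotically stable. Then $\mathcal E$ is contained in a compact subset of $(0,\infty)$. If $c$ is nonincreasing on $(0,\infty)$, then $\mathcal E$ is finite.
\end{theorem}

For example, for each $c_0>1$ this covers the layered medium with $c=c_0$ for $|x|<\ell$ and $c=1$ elsewhere, for all but finitely many $\ell$.

In view of Theorem \ref{t:slow}, one might expect the kink to be asymptotically stable for all smooth speeds that are close to $1$ and tend to $1$ at infinity. This is false.

\begin{theorem}\label{t:wobble}
For every sufficiently large $R$ there is a smooth speed $c$ such that $c=1$ on $[-R,R]$ and
\begin{equation}\label{e:cdecay}
|\partial_x^i(c-1)(x)|\le C_i\frac{(\log|x|)^{2i+2}}{|x|}\qquad (|x|\ge R,\ i\geq0),
\end{equation}
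with $C_i$ independent of $R$, for which \eqref{e:main} has odd, nonstationary, time-periodic solutions $\phi_j$, $j\geq1$, with
\[
\lim_{j\to\infty}\ \sup_{t\in\R}\|(\phi_j(t)-K,\partial_t\phi_j(t))\|_{H^1\times L^2}=0 .
\]
For this speed the kink is not asymptotically stable.
\end{theorem}

These speeds satisfy \eqref{e:slow} for large $R$, so admissibility cannot be deleted from Theorem \ref{t:slow}. Two questions are left open. We do not know whether $\mathcal E$ is always empty for nonincreasing $c$. Nor do we treat speeds of bounded variation that violate \eqref{e:adm}, such as those decreasing to their limit at a power rate. As in \cite{KMM,Sn}, only odd perturbations are considered.

Theorems \ref{t:slow} and \ref{t:large} come from one criterion. Since all solutions are odd, we work from now on on $(0,\infty)$ with a Dirichlet condition at $0$, and we write $\langle u,v\rangle=\int_0^\infty muv\dd x$. The linearized operator
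\[
\cL=-c^2\partial_x^2+3K^2-1=-c^2\partial_x^2+2+V,\qquad V=3(K^2-1),
\]
is self-adjoint for this product, with domain $H^2\cap H^1_0$. It always has a lowest eigenvalue $\lambda\in(0,2)$, with a normalized eigenfunction $Y>0$ (Lemma \ref{l:mode}). Define $u_*$ and $g$ by the initial value problems
\[
\cL u_*=2u_*,\qquad \cL g=4\lambda g,\qquad u_*(0)=g(0)=0,\qquad u_*'(0)=g'(0)=1 .
\]
We call an admissible speed \emph{nondegenerate} if
\begin{itemize}
\item[(S)] $\lambda$ is the only eigenvalue of $\cL$ below $2$, $\lambda>\frac12$, and $u_*$ is unbounded;
\item[(F)] $\Gamma:=\langle KY^2,g\rangle\neq0$.
\end{itemize}
Under (S) the function $g$ is bounded (Lemma \ref{l:g}). Condition (F) is the nonlinear Fermi golden rule of \cite{Sig,SW}.

\begin{theorem}\label{t:crit}
The kink of a nondegenerate admissible speed is asymptotically stable.
\end{theorem}

Let us describe the proofs. Section \ref{s:stat} constructs the kink. In Section \ref{s:spec} we verify (S) with supersolutions that are explicit functions of $K$, so that $K$ need not be close to $H$. We obtain (F) from the constant-speed case by continuity and analyticity. Sections \ref{s:orbit}--\ref{s:conclusion} prove Theorem \ref{t:crit}. We use a virial inequality at a large spatial scale, as in \cite{KMM2,KMMV,KM}, but with a weight built from the increasing part of $c$, which then contributes with a favorable sign. In those papers the remaining local terms are controlled by Darboux transformations and a repulsivity condition. We use a smoothing estimate instead, an idea taken from Cuccagna and Maeda \cite{CM2}. Here the smoothing estimate reduces to an elementary ODE inequality, based on the sidewise energy method for rough coefficients (see \cite{FZ}, and \cite{DS} for linear decay with coefficients of bounded variation).

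Theorem \ref{t:wobble} is proved in Section \ref{s:wobble}. Its linear model is the construction of embedded eigenvalues by resonant oscillating potentials, due to von Neumann and Wigner \cite{vNW} and extended to infinitely many eigenvalues by Naboko \cite{Na} and Simon \cite{Si}. In the nonlinear problem all harmonics of all the $\phi_j$ must be made to decay at once, and we find the speed and the solutions together by a fixed point argument.

We close with some related work. For variable coefficients, Alammari and Snelson proved spectral and orbital stability results for kinks under small integrable perturbations \cite{AS1}. They also proved asymptotic stability of constant and nearly constant states under sign conditions on the coefficients \cite{AS2}. For constant coefficients, kinks with internal modes are treated under odd perturbations in \cite{KM,CM}. General perturbations are treated in \cite{KMMV} and, with an internal mode, by Chen, Li and Yang \cite{CLY}, under hypotheses that exclude the $\phi^4$ potential itself. Localized periodic solutions of nonlinear wave equations are known in periodic media and their perturbations, where the harmonics lie in spectral gaps \cite{BCLS,HOR}. The media of Theorem \ref{t:wobble} are asymptotically homogeneous, and all nonzero harmonics of the $\phi_j$ lie in the essential spectrum. We know of no asymptotic stability theorem for the kink of \eqref{e:main} with nonconstant speed other than that of \cite{Sn}.

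We will use the scaling that replaces $c(x)$ by $sc(x/s)$ and $\phi(t,x)$ by $\phi(t,x/s)$, for $s>0$. It preserves admissibility, \eqref{e:slow}, (S), (F) and asymptotic stability.

\section{The stationary kink}\label{s:stat}

Write $f(s)=s-s^3=-W'(s)$.

\begin{lemma}\label{l:kink}
For every speed there is a unique solution of $K''=-mf(K)$ with $K(0)=0$, $K>0$ on $(0,\infty)$ and $K(\infty)=1$. It satisfies $K<1$, $K'>0$ and
\begin{equation}\label{e:Kprime}
2\Big(\inf_{[x,\infty)}m\Big)W(K(x))\le K'(x)^2\le2(\sup m)W(K(x)) .
\end{equation}
In particular $1-K$ and $K'$ decay exponentially, with constants depending only on the bounds for $c$.
\end{lemma}

\begin{proof}
Minimize $\int_0^\infty(\frac12\phi'^2+mW(\phi))$ subject to $\phi(0)=0$. Replacing $\phi$ by $\min(|\phi|,1)$ does not increase this integral, so the direct method gives a minimizer with $0\le K\le1$. It solves the equation and, having finite energy, tends to $1$. Uniqueness for the initial value problem gives $0<K<1$ on $(0,\infty)$. Thus $K$ is strictly concave, $K'>0$ and $K'(\infty)=0$. The identity $K'(x)^2=2\int_x^\infty mf(K)K'$ gives \eqref{e:Kprime}.

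Suppose that $K_1,K_2$ are two such solutions with $K_1'(0)>K_2'(0)$. Then $K_1/K_2$ starts above $1$. Since
\[
(K_1'K_2-K_1K_2')'=mK_1K_2(K_1^2-K_2^2),
\]
the ratio increases for as long as it exceeds $1$. It therefore cannot tend to $1$.
\end{proof}

For speeds $c_n$ and $c$, we write $c_n\to c$ if the convergence holds almost everywhere and $c_n,1/c_n$ are bounded on each compact set, uniformly in $n$. A subscript $n$ marks the objects attached to $c_n$.

\begin{lemma}\label{l:Kconv}
If $c_n\to c$, then $K_n\to K$ in $C^1_{\rm loc}([0,\infty))$.
\end{lemma}

\begin{proof}
The $K_n$ are bounded in $W^{2,\infty}_{\rm loc}$. Any limit $K_*$ of a subsequence is a nondecreasing solution of $K_*''=-mf(K_*)$ with $K_*(0)=0$ and $0\le K_*\le1$. If $K_*\equiv0$, then $K_n/K_n'(0)$ converges to a nonzero, nonnegative solution of $k''=-mk$ on $(0,\infty)$. This contradicts Sturm's comparison theorem. Hence $K_*>0$ on $(0,\infty)$. Its limit at infinity is a zero of $f$, so $K_*=K$.
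\end{proof}

\section{Spectrum of the linearization}\label{s:spec}

Since $V$ decays, the spectrum of $\cL$ below $2$ is discrete. We use two identities. With $P=c^2K'^2$, the chain rule gives
\begin{equation}\label{e:chain}
\cL[w(K)]=-Pw''(K)+f(K)w'(K)+(3K^2-1)w(K).
\end{equation}
If $w$ is a positive function on an open interval $J$, and $h$ has compact support in $J$, then in the sense of quadratic forms
\begin{equation}\label{e:ground}
\langle(\cL-\tau)(wh),wh\rangle=\int w^2h'^2+\int mh^2w\,(\cL-\tau)w .
\end{equation}
In particular, $(\cL-\tau)w\ge0$ on $J$ implies $\cL-\tau\geq0$ on $H^1_0(J)$.

\begin{lemma}\label{l:mode}
For every speed, the bottom of the spectrum of $\cL$ is an eigenvalue $\lambda\in(0,2)$.
\end{lemma}

\begin{proof}
We have $\cL K=2K^3$. Take $w=K$ in \eqref{e:ground}. With $\tau=0$ we get $\langle\cL u,u\rangle\ge2\int mK^2u^2$ on $H^1_0$. Next take $\tau=2$ and a cutoff $h$ equal to $1$ on $[0,R]$, with $\int h'^2=1/R$; this is allowed because $K(0)=0$. As $R\to\infty$, the right side of \eqref{e:ground} tends to $-2\int mK^2(1-K^2)<0$.
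\end{proof}

As usual, $\lambda$ is simple, $Y$ can be taken positive, and $Y,Y'$ decay exponentially. Let $x_*$ be the point where $K(x_*)=\frac23$.

\begin{lemma}\label{l:S}
\textup{(a)} If $u_*>0$ on $(0,x_*]$, then $\lambda$ is the only eigenvalue below $2$ and $u_*$ is unbounded.

\textup{(b)} If $c$ is nonincreasing on $(0,\infty)$, then $u_*>0$ on $(0,x_*]$ and $\lambda\ge\frac32$. Thus \textup{(S)} holds.
\end{lemma}

\begin{proof}
(a) The function $w=3K-2$ is positive on $(x_*,\infty)$. By \eqref{e:chain}, for any speed,
\[
(\cL-2)w=6(1-K^2)(1-K)>0 .
\]
Using $u_*$ on $(0,x_*)$ and $w$ on $(x_*,\infty)$, we see that $\cL-2\ge0$ on the subspace $\{u(x_*)=0\}$ of $H^1_0$. This subspace has codimension one, so there is at most one eigenvalue below $2$.

Suppose that $u_*$ is bounded. Then $u_*''=mVu_*$ is integrable and $u_*'\to0$. Green's formula gives $\langle u_*,Y\rangle=0$, so $u_*$ has a zero $x_1>x_*$. Let $x_2\le\infty$ be the next zero, and choose $u=\pm u_*$ positive on $(x_1,x_2)$. Then
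\begin{equation}\label{e:sturm}
0<\int_{x_1}^{x_2}mu\,(\cL-2)w=\big[u'w-uw'\big]_{x_1}^{x_2}\le0,
\end{equation}
a contradiction.

(b) By \eqref{e:Kprime}, $P\ge2W(K)$. The function $w=K-2K^3$ is positive on $(0,x_*]$, and there
\[
(\cL-2)w=12KP-2K(1-K^2)\ge2K(1-K^2)(2-3K^2)>0 .
\]
If $u_*$ had a first positive zero $x_2\le x_*$, we would get \eqref{e:sturm} with $x_1=0$.

Finally, $w(s)=s\sqrt{1-s^2}$ is concave on $(0,1)$ and satisfies $-2Ww''+fw'+(3s^2-1)w=\frac32w$. Hence $(\cL-\frac32)[w(K)]=(2W(K)-P)w''(K)\ge0$, and $\lambda\geq\frac32$.
\end{proof}

Condition (F) for constant speed is known \cite{KMM,CLY}. We include a short proof of the sign of $\Gamma$ that requires no integral to be evaluated.

\begin{lemma}\label{l:F}
For $c\equiv1$ we have $\lambda=\frac32$ and $\Gamma<0$.
\end{lemma}

\begin{proof}
Here $P=2W(H)$, so $\lambda=\frac32$ and $Y$ is a positive multiple of $H\sqrt{1-H^2}$. By \eqref{e:chain},
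\[
(\cL-6)\big[H^2(1-H)\big]=-3H^3(1-H^2)-(1-H)^3 .
\]
We have $g''=-qg$, where $q=7-3H^2$ is decreasing. Thus $g'^2+qg^2$ decreases, $g$ is bounded, and $\int_0^xqg=1-g'(x)>0$ for $x>0$. Pairing the identity above with $g$ gives
\[
-3\int H^3(1-H^2)g=\int(1-H)^3g=-\int\Big(\frac{(1-H)^3}{q}\Big)'(1-g')>0,
\]
because $(1-s)^3/(7-3s^2)$ decreases on $[0,1]$.
\end{proof}

We next recall the sidewise energy estimate. Suppose that $u''+Qu=h$, where $Q>0$ and $\log Q$ has total variation $M$. Then $E=(|u'|^2+Q|u|^2)^{1/2}$ satisfies, for all $x_1,x_2$,
\begin{equation}\label{e:side}
E(x_1)\le e^{M/2}\Big(E(x_2)+\Big|\int_{x_1}^{x_2}|h|\Big|\Big).
\end{equation}
Indeed, $|E'|\le|h|$ where $Q$ is constant, and a jump of size $s$ in $\log Q$ changes $E$ by a factor at most $e^{|s|/2}$. The general case follows by approximation with step functions.

\begin{lemma}\label{l:g}
Let $c$ have bounded variation and let $\lambda>\frac12$. Then $g$ and $g'$ are bounded, in terms of the bounds for $c$, its variation, and $(\lambda-\frac12)^{-1}$. If $\lambda\ge1$ and \eqref{e:slow} holds with $\delta\le1$, then also $|g|\le Cc(0)e^{C\delta y}$, with $C$ absolute.
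\end{lemma}

\begin{proof}
We have $g''+mqg=0$, where $q=4\lambda+1-3K^2$ decreases and $4\lambda-2\le q\le9$. The first claim follows from \eqref{e:side}.

For the second, let $J_i=\{i\le y<i+1\}$ and let $c_i$ be the value of $c$ at the left end of $J_i$. On $J_i$ the function $E_i=c_i^2g'^2+qg^2$ satisfies
\[
E_i'\le2(1-c_i^2m)qgg'\le C\delta c_i^{-1}E_i .
\]
Since $|J_i|\le e^\delta c_i$ and $c_{i+1}\le e^{2\delta}c_i$, it grows by a factor at most $e^{C\delta}$ from one interval to the next.
\end{proof}

\begin{lemma}\label{l:cont}
If $c_n\to c$, then $\lambda_n\to\lambda$, and $Y_n,g_n,u_{*,n}$ converge to $Y,g,u_*$ in $C^1_{\rm loc}$. If in addition $|g_n|\le Ce^{\beta y_n}$ with $0<\beta<\sqrt{2-\lambda}$, then $\Gamma_n\to\Gamma$.
\end{lemma}

\begin{proof}
Compactly supported test functions and Lemma \ref{l:Kconv} give $\limsup\lambda_n\le\lambda$. Fix $0<\beta<\sqrt{2-\lambda}$ and put $\varphi=\beta\min(y_n,k)$, so that $\varphi'^2\le\beta^2m_n$. Testing the equation for $Y_n$ with $e^{2\varphi}Y_n$ gives Agmon's inequality
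\[
\int m_n\,(3K_n^2-1-\lambda_n-\beta^2)\,e^{2\varphi}Y_n^2\le0 .
\]
The $K_n$ are increasing and converge to $K$. So, for large $n$, the bracket exceeds a fixed positive constant outside a fixed compact set. Letting $k\to\infty$, we obtain
\begin{equation}\label{e:agmon}
\int m_ne^{2\beta y_n}Y_n^2\le C .
\end{equation}
Also $\int Y_n'^2\le3$. By the equation, a subsequence of $Y_n$ converges in $C^1_{\rm loc}$. By \eqref{e:agmon} the limit is a normalized nonnegative eigenfunction, with eigenvalue at most $\lambda$. It must be $Y$, and $\lambda_n\to\lambda$. The convergence of $g_n$ and $u_{*,n}$ follows from their initial value problems. Finally, \eqref{e:agmon} bounds the part of $\Gamma_n$ coming from $x>R$ by $Ce^{-\beta y_n(R)}$, and $y_n(R)\to y(R)$.
\end{proof}

\begin{proposition}\label{p:nondeg}
\textup{(a)} If $\delta$ is small enough, every admissible speed satisfying \eqref{e:slow} is nondegenerate.

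\textup{(b)} If $c$ is admissible, then $c(\cdot/\ell)$ is nondegenerate for all small and all large $\ell$. If $c$ is also nonincreasing on $(0,\infty)$, this holds for all but finitely many $\ell$.
\end{proposition}

\begin{proof}
Suppose that admissible speeds $c_n$ converge to a constant speed, and that $|g_n|\le Ce^{y_n/2}$ for large $n$. By Lemmas \ref{l:S}(b), \ref{l:F} and \ref{l:cont}, for large $n$ we have $\lambda_n>1$, $\Gamma_n<0$, and $u_{*,n}>0$ on $(0,x_{*,n}]$. By Lemma \ref{l:S}(a), $c_n$ is then nondegenerate.

If (a) failed, there would be degenerate admissible speeds $c_n$ satisfying \eqref{e:slow} with $\delta_n\to0$. After scaling, $c_n(0)=1$, and then $c_n\to1$ locally uniformly. Hence $\lambda_n\to\frac32$, and Lemma \ref{l:g} gives the bound on $g_n$. This contradicts the previous paragraph.

In (b), $c(\cdot/\ell)$ converges to $c(\infty)$ as $\ell\to0$ and to $c(0)$ as $\ell\to\infty$. Its bounds and its variation do not depend on $\ell$. Lemma \ref{l:g} again bounds $g$, and the first claim follows.

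Now let $c$ be nonincreasing. Then (S) holds for every $\ell$. By scaling we may replace $c(\cdot/\ell)$ by $c/\ell$, that is, work with the density $\ell^2m$. Since $\Gamma\neq0$ for small and large $\ell$, it suffices to show that $\Gamma$ is real analytic near each $\ell_0>0$.

Since $\cL$ is invertible, the analytic implicit function theorem solves $K''=-\ell^2mf(K)$ in $K_{\ell_0}+H^2\cap H^1_0$ for complex $\ell$ near $\ell_0$. For real $\ell$ the solution is positive and tends to $1$, so it is the kink. Since $\lambda$ is simple and isolated, the system $(\cL-\lambda)Y=0$, $\langle Y,Y\rangle=1$ has an invertible linearization in $(Y,\lambda)\in(H^2\cap H^1_0)\times\mathbb C$. Conjugation by $e^{\beta x}$ changes this linearization by $O(\beta)$. So, for a small $\beta>0$, the pair $(e^{\beta x}Y,\lambda)$ extends analytically with values in $H^2\times\mathbb C$. Then $g(x)$ is analytic in $\ell$ for each $x$. For $|\ell-\ell_0|<\eta$, the coefficient in the equation for $g$ differs from its value at $\ell_0$ by $O(\eta)$ in $L^\infty$. By \eqref{e:side} and Gronwall's inequality, $|g|\lesssim e^{C\eta x}$. For $C\eta<2\beta$ the integral defining $\Gamma$ converges uniformly, and so it is analytic.
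\end{proof}

\section{Orbital stability and decomposition of the solution}\label{s:orbit}

In Sections \ref{s:orbit}--\ref{s:conclusion}, $c$ is a fixed nondegenerate admissible speed. The perturbation $u=\phi-K$ solves
\begin{equation}\label{e:u}
u_{tt}+\cL u=-N,\qquad N=3Ku^2+u^3 .
\end{equation}
The map $u\mapsto N$ is smooth on $H^1_0$. Standard semigroup theory therefore gives local well-posedness in $H^1_0\times L^2$, persistence of regularity in $(H^2\cap H_0^1)\times H^1_0$, and conservation of
\[
\langle u_t,u_t\rangle+\langle\cL u,u\rangle+\int m\Big(2Ku^3+\frac12u^4\Big).
\]
Since $\cL\ge\lambda>0$, the quadratic part is equivalent to $\|(u,u_t)\|^2_{H^1\times L^2}$. Hence data of sufficiently small norm $\eps$ give a global solution with
\begin{equation}\label{e:orbit}
\|u(t)\|_{L^\infty}+\|(u,u_t)(t)\|_{H^1\times L^2}\lesssim\eps\qquad(t\in\R).
\end{equation}
We carry out the computations below for $H^2\times H^1$ solutions. The resulting inequalities on finite time intervals extend to all small solutions by density.

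Let $\mu=\sqrt\lambda$, and set
\[
a=\langle u,Y\rangle,\qquad z=a-i\dot a/\mu,\qquad v=u-aY .
\]
Then $\langle v,Y\rangle=0$, $|z|\lesssim\eps$, and $v$ also satisfies \eqref{e:orbit}. Fix $\alpha\in(0,1)$ so small that $1-K$ and $Y$ are $O(e^{-4\alpha x})$ and \eqref{e:adm} holds with $\kappa=4\alpha$. We measure $v$ near the kink by
\[
\rho(t)=\|e^{-\alpha x}v_x(t)\|_{L^2}.
\]
Because $v(t,0)=0$, we have $|v|\lesssim e^{\alpha x}\rho$. Now
\[
N=3v^2+v^3+3a^2KY^2+\big[3(K-1)v^2+6aKYv+3aYv^2+3a^2Y^2v+a^3Y^3\big],
\]
and the bracket is $O(\eps e^{-3\alpha x}(\rho+|z|^2))$. Projecting \eqref{e:u}, we obtain
\begin{equation}\label{e:z}
\dot z=i\mu z+\frac i\mu\langle N,Y\rangle=i\mu z+O(|z|^2+\eps\rho)
\end{equation}
and
\begin{equation}\label{e:v}
v_{tt}+\cL v+3v^2+v^3=-a^2F_0+\mathcal R,\qquad|\mathcal R|\lesssim\eps e^{-3\alpha x}(\rho+|z|^2),
\end{equation}
where $F_0=3KY^2-3\langle KY^2,Y\rangle Y$. With $G(v)=v^2+v^3+\frac14v^4$ and $F=-Vv-a^2F_0+\mathcal R$, this can also be written
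\begin{equation}\label{e:v2}
mv_{tt}-v_{xx}+mG'(v)=mF,\qquad|F|\lesssim e^{-3\alpha x}(\rho+|z|^2).
\end{equation}

\section{Virial and smoothing arguments}\label{s:vir}

Let $A\ge1/\alpha$ be a large parameter, and let $\eps$ be small depending on $A$. In particular we assume that $A^2\eps$ is small. Fix $T\geq2$ and define
\[
w=e^{-x/2A}v,\qquad\cN(t)=\|w_x(t)\|_{L^2},\qquad X^2=\int_0^T\cN^2\dd t,\qquad Z^2=\int_0^T|z|^4\dd t .
\]
Implicit constants are independent of $A$, $T$ and $\eps$. From $|w|\le x^{1/2}\cN$ and $v_x=e^{x/2A}(w_x+w/2A)$ we get
\begin{equation}\label{e:N}
\begin{gathered}
\rho\lesssim\cN,\qquad\|e^{-\alpha x}v_x\|_{L^2(A,\infty)}\lesssim e^{-\alpha A/4}\cN,\\
\|v_x\|_{L^2(0,2A)}+A^{-1}\|v\|_{L^2(0,2A)}\lesssim\cN,
\end{gathered}
\end{equation}
as well as $\|v\|_{H^1(0,R)}\le C_R\cN$ for every $R$.

Let $\zeta_R(x)=\zeta_1(x/R)$, where $\zeta_1\geq0$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. By \eqref{e:v2},
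\[
\Big|\frac d{dt}\int m\zeta_Rvv_t-\int m\zeta_Rv_t^2\Big|\le C_R(\cN^2+|z|^4).
\]
Integrating in time gives
\begin{equation}\label{e:local}
\int_0^T\|(v,v_t)\|^2_{H^1(0,R)\times L^2(0,R)}\dd t\le C_R(\eps^2+X^2+Z^2).
\end{equation}

We start with the virial inequality. It is the only step that uses \eqref{e:adm}.

\begin{lemma}\label{l:virial}
We have $X^2\lesssim A\eps^2+Z^2+\int_0^T\rho^2\dd t$.
\end{lemma}

\begin{proof}
Write $\log c=\log c(0)+\nu_+-\nu_-$, where $\nu_\pm(x)$ are the positive and negative variations on $[0,x]$. Put $p=e^{2\nu_+}$. Both $p$ and $pm=m(0)e^{2\nu_-}$ are bounded and nondecreasing, and $d(pm)\lesssim dc_-$. Define
\[
\chi=e^{-x/A},\qquad\theta(x)=\int_0^x\frac\chi p,\qquad\psi=p\theta,\qquad \mathcal I=\int m\Big(\psi v_x+\frac12\chi v\Big)v_t .
\]
Then $0\le\theta\le\psi\lesssim\min(x,A)$, so $|\mathcal I|\lesssim A\eps^2$. As $\theta$ is Lipschitz,
\[
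d\psi=\chi\dd x+\theta\dd p,\qquad d(m\psi)=m\chi\dd x+\theta\dd(pm).
\]
The functions $v_t^2$, $v_x^2$ and $G(v)$ lie in $W^{1,1}$, so we may integrate by parts against weights of bounded variation. Using \eqref{e:v2} and $\psi(0)=v(t,0)=0$, we find
\begin{align*}
\frac d{dt}\int m\psi v_xv_t&=\int\Big(G(v)-\frac12v_t^2\Big)\dd(m\psi)-\frac12\int v_x^2\dd\psi+\int m\psi v_xF,\\
\frac d{dt}\int m\chi vv_t&=\int\chi\big(mv_t^2-v_x^2-mvG'(v)\big)+\frac12\int\chi''v^2+\int m\chi vF .
\end{align*}
Note that $\int\chi v_x^2-\frac14\int\chi''v^2=\cN^2$ and $G(v)-\frac12vG'(v)=-\frac12v^3-\frac14v^4$. Therefore
\begin{align*}
\dot{\mathcal I}={}&-\cN^2-\frac12\int\theta v_x^2\dd p-\frac12\int\theta v_t^2\dd(pm)-\int m\chi\Big(\frac{v^3}2+\frac{v^4}4\Big)\\
&+\int\theta G(v)\dd(pm)+\int m\Big(\psi v_x+\frac12\chi v\Big)F .
\end{align*}
The second and third terms are nonpositive. Since $\theta G(v)\lesssim xe^{2\alpha x}\rho^2$, the last line is $O(\rho^2+|z|^4)$ by \eqref{e:adm} and \eqref{e:v2}.

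We treat the cubic term as in \cite{KMM}. Let $D=\int\chi|v|^3=\int e^{x/2A}|w|^3$. An integration by parts and the Cauchy--Schwarz inequality give
\[
D\le6A\int e^{x/2A}w^2|w_x|\le6A\|v\|_{L^\infty}^{1/2}D^{1/2}\cN,
\]
so $D\lesssim A^2\eps\,\cN^2$. Thus $\dot{\mathcal I}\le-\frac12\cN^2+C(\rho^2+|z|^4)$, and we integrate in time.
\end{proof}

To estimate $\rho$ we use the following inequality, which is uniform in the frequency. It concerns compactly supported functions, so no radiation condition enters.

\begin{lemma}\label{l:ode}
For all $\omega\in\R$ and all $U\in H^2\cap H^1_0$ with bounded support,
\[
\|U'\|_{L^\infty}\lesssim\|(\cL-\omega^2)U\|_{L^1}+|\langle U,Y\rangle| .
\]
\end{lemma}

\begin{proof}
We may assume that $U$ is real. Put $\tau=\omega^2-2$ and
\[
h=-U''-\tau mU=m(\cL-\omega^2)U-mVU .
\]
For $\tau\ge0$, applying \eqref{e:side} from infinity, or integrating directly if $\tau=0$, gives
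\begin{equation}\label{e:pos}
|U'(x)|+\sqrt\tau\,|U(x)|\lesssim\int_x^\infty|h| .
\end{equation}
For $\tau<0$, let $e$ be a positive decaying solution of $e''=|\tau|me$. It is decreasing and $e'^2\le|\tau|(\sup m)e^2$. Since $(U'e-Ue')'=-he$,
\begin{equation}\label{e:neg}
|U'(x)|\lesssim\sqrt{|\tau|}\,|U(x)|+\int_x^\infty|h| .
\end{equation}
Also, for $\tau<0$, multiplying the definition of $h$ by $\operatorname{sgn}U$ and integrating gives $|\tau|\int m|U|\le\|h\|_{L^1}$, so $\|U''\|_{L^1}\le2\|h\|_{L^1}$. For every $\tau$ we therefore have
\begin{equation}\label{e:apriori}
\|U'\|_{L^\infty}\lesssim\|h\|_{L^1}\lesssim\|(\cL-\omega^2)U\|_{L^1}+\|VU\|_{L^1}.
\end{equation}

Suppose that the lemma fails along a sequence $(U_n,\tau_n)$ with $\|U_n'\|_{L^\infty}=1$. Then $|U_n|\le x$, and $\|VU_n\|_{L^1}$ is bounded above and, by \eqref{e:apriori}, below. By \eqref{e:pos}, $\tau_n$ is bounded. Along a subsequence, $\tau_n\to\tau$ and $U_n\to U$ in $C^1_{\rm loc}$, where
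\[
U\not\equiv0,\qquad |U|\le x,\qquad\cL U=(2+\tau)U,\qquad\langle U,Y\rangle=0 .
\]
If $\tau<0$, a solution of at most linear growth decays exponentially. Then $U$ is a multiple of $Y$ by (S), which is impossible. If $\tau\ge0$, passing to the limit in \eqref{e:pos} or \eqref{e:neg} gives
\[
|U'(x)|+\sqrt\tau\,|U(x)|\lesssim\int_x^\infty|VU| .
\]
The right side decays exponentially, so $U$ is bounded. For $\tau=0$ this contradicts (S). For $\tau>0$ it gives $\sup_{x\ge R}|U|\le\frac12\sup_{x\ge R}|U|$ for large $R$, so $U\equiv0$, again a contradiction.
\end{proof}

We now localize at the scale $A$. With $\zeta=\zeta_A$, equation \eqref{e:v} gives
\begin{equation}\label{e:cut}
(\partial_t^2+\cL)(\zeta v)=-a^2\zeta F_0+h,\qquad h=\zeta(\mathcal R-3v^2-v^3)-c^2(2\zeta'v_x+\zeta''v).
\end{equation}
The function $h$ is supported in $[0,2A]$. By \eqref{e:N} and $A^2\eps\le1$,
\begin{equation}\label{e:h}
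\|h(t)\|_{L^2}\lesssim\eps|z|^2+(\eps A+A^{-1})\cN\lesssim A^{-1}(\cN+|z|^2).
\end{equation}

\begin{lemma}\label{l:smooth}
We have $\int_0^T\rho^2\dd t\lesssim A\eps^2+Z^2+A^{-1}X^2$.
\end{lemma}

\begin{proof}
Let $\eta(t)$ be a cutoff supported in $[0,T]$, equal to $1$ on $[1,T-1]$, with $\|\eta\|_{C^2}\lesssim1$. Then $U=\eta\zeta v$ has bounded support, and
\[
(\partial_t^2+\cL)U=S:=\eta(-a^2\zeta F_0+h)+\zeta(2\eta'v_t+\eta''v).
\]
Take the Fourier transform in $t$ and apply Lemma \ref{l:ode} at each frequency. Plancherel's theorem and Minkowski's inequality give
\[
\sup_x\|U_x(\cdot,x)\|_{L^2_t}\lesssim\|S\|_{L^1_xL^2_t}+\|\langle U,Y\rangle\|_{L^2_t}.
\]
By the decay of $F_0$, \eqref{e:h}, and the Cauchy--Schwarz inequality on $[0,2A]$,
\[
\|S\|_{L^1_xL^2_t}\lesssim Z+A^{-1/2}X+A^{1/2}\eps .
\]
Moreover $|\langle\zeta v,Y\rangle|=|\langle(1-\zeta)v,Y\rangle|\lesssim e^{-\alpha A}\cN$. This bounds the part of $\iint e^{-2\alpha x}v_x^2$ where $x\le A$ and $1\le t\le T-1$. By \eqref{e:N} and \eqref{e:orbit}, the rest is $O(A^{-1}X^2+\eps^2)$.
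\end{proof}

The last estimate expresses the damping of the internal mode. As in \cite{KM}, we pair the radiation with a truncation of $g$.

\begin{lemma}\label{l:fgr}
If $A$ is large and $\eps$ is small depending on $A$, then $Z^2\lesssim\eps^2+A^{-1}X^2$.
\end{lemma}

\begin{proof}
Since $\langle Y,g\rangle=0$, the number $\Gamma_A=\langle\zeta F_0,g\rangle$ tends to $3\Gamma\ne0$ as $A\to\infty$. Put $s=\langle\zeta(v_t+2i\mu v),g\rangle$. By \eqref{e:cut} and $\cL g=4\mu^2g$,
\[
\dot s=2i\mu s-\Gamma_Aa^2+\langle h,g\rangle .
\]
As $g$ is bounded, \eqref{e:h}, \eqref{e:orbit} and \eqref{e:local} give
\[
|\langle h,g\rangle|\lesssim A^{-1/2}(\cN+|z|^2),\qquad|s|\le C_A\eps,\qquad\|s\|_{L^2(0,T)}\le C_A(\eps+X+Z).
\]
By \eqref{e:z},
\[
\frac d{dt}(\bar z^2s)=-\Gamma_A\bar z^2a^2+\bar z^2\langle h,g\rangle+O\big(\eps|s|(|z|^2+\cN)\big),
\]
and hence
\[
\Big|\int_0^T\bar z^2a^2\dd t\Big|\le CA^{-1/2}Z(X+Z)+C_A\eps(\eps^2+X^2+Z^2).
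\]
Since $a=\operatorname{Re}z$, we have $4\bar z^2a^2=|z|^4+2|z|^2\bar z^2+\bar z^4$. Again by \eqref{e:z},
\[
2|z|^2\bar z^2+\bar z^4=\frac i\mu\frac d{dt}\Big(|z|^2\bar z^2+\frac14\bar z^4\Big)+O\big(\eps(|z|^4+\cN^2)\big).
\]
It follows that $Z^2\le CA^{-1/2}Z(X+Z)+C_A\eps(\eps^2+X^2+Z^2)$. We take $A$ large and $C_A\eps\le A^{-1}$, and use Young's inequality.
\end{proof}

\section{Conclusion of the stability proof}\label{s:conclusion}

\begin{proof}[Proof of Theorem \textup{\ref{t:crit}}]
Lemmas \ref{l:virial}, \ref{l:smooth} and \ref{l:fgr} give $X^2+Z^2\lesssim A\eps^2+A^{-1}X^2$. Fix $A$ large enough to absorb the last term, and then fix $\eps_0$. Letting $T\to\infty$ and using \eqref{e:local}, we get, for every $R$,
\begin{equation}\label{e:integrated}
\int_0^\infty\Big(|z|^4+\cN^2+\|(v,v_t)\|^2_{H^1(0,R)\times L^2(0,R)}\Big)\dd t\le C_R\eps^2 .
\end{equation}
Let $\mathcal H=|z|^4+\int\zeta_R(mv_t^2+v_x^2+mv^2)$. By \eqref{e:z} and \eqref{e:v2},
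\[
|\dot{\mathcal H}|\le C_R\Big(|z|^4+\cN^2+\|(v,v_t)\|^2_{H^1(0,2R)\times L^2(0,2R)}\Big).
\]
By \eqref{e:integrated}, both $\mathcal H$ and $\dot{\mathcal H}$ are integrable, so $\mathcal H(t)\to0$ as $t\to\infty$. Since $u=aY+v$, this proves \eqref{e:AS} as $t\to+\infty$. Time reversal gives the other limit.
\end{proof}

Theorems \ref{t:slow} and \ref{t:large} follow from Theorem \ref{t:crit} and Proposition \ref{p:nondeg}.

\begin{remark}\label{r:uniform}
In Theorem \ref{t:slow}, $\eps_0$ can be chosen depending only on $M$ for all speeds with $M^{-1}\le c\le M$ and $\int e^{x/M}\dd c_-\le M$. Indeed, those satisfying \eqref{e:slow} have uniformly bounded variation, and by Helly's theorem they form a sequentially compact family for the convergence of Section \ref{s:stat}. By Lemmas \ref{l:g} and \ref{l:cont}, the numbers $\lambda-\frac12$, $2-\lambda$ and $|\Gamma|$ have positive lower bounds on this family, and the bounds on $K$, $Y$ and $g$ are uniform. The contradiction argument in Lemma \ref{l:ode} works equally well when the speed varies along the sequence. All other constants are controlled by these quantities.
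\end{remark}

\section{Existence of wobbling kinks}\label{s:wobble}

In this section we prove Theorem \ref{t:wobble}. We use $y\geq0$ as the space variable and describe the speed by $\sigma(y)=\log c$, so that $x=\int_0^ye^\sigma$ and $c^2\partial_x^2=\partial_y^2-\sigma'\partial_y$. Throughout, $R$ is large, $\eps$ is small depending on $R$, and $\eps_j=\eps/j$. Implicit constants are absolute.

Let $\omega_j$ be the square root of the $j$-th odd prime. We look for $\phi_j=K+u_j$ with
\[
u_j(t,y)=\sum_{n\in\mathbb Z}u_{j,|n|}(y)e^{in\omega_jt},\qquad u_{j,n}\text{ real}.
\]
Let $N_{j,n}$ be the Fourier coefficients of $3Ku_j^2+u_j^3$. Then \eqref{e:u} becomes $\cL u_{j,0}=-N_{j,0}$ together with
\begin{equation}\label{e:modes}
u_{j,n}''-\sigma'u_{j,n}'+(k^2-V)u_{j,n}=N_{j,n},\qquad k=\sqrt{\nu^2-2},\quad\nu=n\omega_j,\quad n\ge1 .
\end{equation}
We call a pair $(j,n)$ with $n\ge1$ a \emph{mode}. For different modes, the numbers $k^2$ are different positive integers. Hence the wave numbers $k,k'$ of two different modes satisfy $|k-k'|\geq1/(k+k')$, and so
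\begin{equation}\label{e:gap}
|k-k'|\ge\frac1{3k}.
\end{equation}

\smallskip\noindent\emph{Step 1: the set for the fixed point argument.} Define
\[
B(\nu,y)=\min\big(e^{-\sqrt{|\nu|}},(1+y)^{-8}\big).
\]
If $|\nu_1|\le|\nu_2|$, then $\sqrt{|\nu_1+\nu_2|}\le\sqrt{|\nu_2|}+\frac12\sqrt{|\nu_1|}$. Therefore
\[
B(\nu_1,y)B(\nu_2,y)\le B(\nu_1+\nu_2,y)B(\nu_1,y)^{1/2}.
\]
Since $B(\nu,y)\le e^{-\sqrt{|\nu|}/2}(1+y)^{-4}$, it follows that
\begin{equation}\label{e:conv}
\sum_{n_1+n_2=n}B(n_1\omega_j,y)B(n_2\omega_j,y)\lesssim(1+y)^{-2}B(n\omega_j,y).
\end{equation}
Let $\mathcal X$ be the set of families $(\sigma,(u_{j,n})_{j\ge1,n\ge0})$ of real $1$-Lipschitz functions on $[0,\infty)$ with
\[
|\sigma|\le\tfrac1{10},\qquad|u_{j,n}(y)|\le10\,\eps_jB(n\omega_j,y).
\]
With locally uniform convergence of each component, $\mathcal X$ is a compact convex subset of a Fr\'echet space.

An element of $\mathcal X$ determines $K$, $V$, $\cL$ and the $N_{j,n}$. By Lemmas \ref{l:Kconv} and \ref{l:cont}, $K$ and $\lambda$ depend continuously on $\sigma$. By compactness $\lambda$ has a positive lower bound on $\mathcal X$. By Lemma \ref{l:kink}, $V$ decays exponentially, uniformly on $\mathcal X$. By \eqref{e:conv},
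\begin{equation}\label{e:Njn}
|N_{j,n}(y)|\lesssim\eps_j^2(1+y)^{-2}B(n\omega_j,y).
\end{equation}
We will define a map $(\sigma,u)\mapsto(\tilde\sigma,\tilde u)$ from $\mathcal X$ to itself. In its definition, $V$, $\cL$ and $N_{j,n}$ are always those of the input $(\sigma,u)$.

\smallskip\noindent\emph{Step 2: the zero harmonics.} Set $\tilde u_{j,0}=-\cL^{-1}N_{j,0}$. For a bounded Lipschitz weight $\varpi$ we have
\[
\langle\cL(\varpi U),\varpi U\rangle=\langle\varpi\cL U,\varpi U\rangle+\int\varpi_x^2U^2\dd x .
\]
Apply this to truncations of $\varpi=(x+x_0)^8$. If $x_0$ is a large absolute constant, the uniform coercivity of $\cL$ absorbs the last term. By \eqref{e:Njn}, $\|\varpi\tilde u_{j,0}\|_{H^1}\lesssim\eps_j^2$. Using also the equation, we get
\begin{equation}\label{e:zero}
|\tilde u_{j,0}|\lesssim\eps_j^2(1+y)^{-8},\qquad\|\tilde u_{j,0}\|_{H^2_x}\lesssim\eps_j^2 .
\end{equation}
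So $\tilde u_{j,0}$ satisfies the conditions defining $\mathcal X$.

\smallskip\noindent\emph{Step 3: the new speed.} For each mode, let $\tilde u=\tilde u_{j,n}$ solve
\[
\tilde u''-\tilde\sigma'\tilde u'+(k^2-V)\tilde u=N_{j,n},\qquad\tilde u(0)=0,\qquad
\tilde u'(0)=\begin{cases}\eps_j^2e^{-\sqrt{\omega_j}},&n=1,\\0,&n\ge2 .\end{cases}
\]
The function $\tilde\sigma$ will be defined on successive intervals, together with these solutions. The amplitude $\xi=e^{-\tilde\sigma/2-iky}(\tilde u'+ik\tilde u)$ satisfies
\begin{equation}\label{e:xi}
\xi'=\frac12\tilde\sigma'e^{-2iky}\bar\xi+e^{-\tilde\sigma/2-iky}(V\tilde u+N_{j,n}),\qquad|\tilde u|\le e^{\tilde\sigma/2}|\xi| .
\end{equation}
On $[0,R]$ we set $\tilde\sigma=0$. There, Gronwall's inequality and \eqref{e:Njn} give
\begin{equation}\label{e:start}
|\xi|\le C\eps_j^2e^{-\sqrt\nu}\le\eps_jB(\nu,R),
\end{equation}
provided that $C\eps\le(1+R)^{-8}$.

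Divide $[R,\infty)$ into the intervals $I_r=[y_r,y_{r+1}]$, where $y_0=R$, $y_{r+1}=y_r+l_r$ and $l_r=y_r^{1/4}$. Put
\[
t_r=\frac{8l_r}{y_r},\qquad d_r=l_ry_r^{-3/2},\qquad\Lambda_r=\big(8\log(1+y_{r+1})\big)^2,\qquad E_r=\prod_{i<r}(1+2d_i).
\]
For large $R$ we have $t_r\le\frac13$ and, since $\sum d_r\lesssim R^{-1/2}$, also $1\le E_r\le2$.

Call a mode \emph{active} on $I_r$ if $\nu\le\Lambda_r$. There are at most $\Lambda_r^2$ active modes. Let $\iota=1$ for active modes and $\iota=0$ for the others. For an inactive mode, $B(\nu,\cdot)$ is constant on $I_r$. For every mode, Bernoulli's inequality gives $B(\nu,y_{r+1})\ge(1-t_r)B(\nu,y_r)$. Hence $B_r:=\eps_jE_rB(\nu,y_r)$ satisfies
\begin{equation}\label{e:Br}
B_{r+1}/B_r\ge(1-\iota t_r)(1+2d_r)\ge1-\iota t_r+d_r .
\end{equation}

Assume that $\tilde\sigma$ has been defined on $[0,y_r]$ and that, for every mode,
\begin{equation}\label{e:induct}
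\eta:=\xi(y_r)/B_r\quad\text{satisfies}\quad|\eta|\le1 .
\end{equation}
For $r=0$ this is \eqref{e:start}. Fix $\chi\in C_c^\infty(0,1)$ with $\int\chi=1$, and define on $I_r$
\begin{equation}\label{e:control}
\tilde\sigma(y)=-\frac{16}{y_r}\,\chi\Big(\frac{y-y_r}{l_r}\Big)\sum_{\text{active modes}}\operatorname{Re}\frac{\eta^2e^{2iky}}{ik}.
\end{equation}
As the $k^2$ in the sum are distinct integers in $[1,\Lambda_r^2]$,
\begin{equation}\label{e:sigma}
|\tilde\sigma^{(i)}|\le C_i\Lambda_r^{i+1}/y_r\qquad\text{on }I_r,\quad i\geq0 .
\end{equation}
In particular $|\tilde\sigma|\le\frac1{10}$ and $|\tilde\sigma'|\le1$ for large $R$.

\smallskip\noindent\emph{Step 4: the induction.} Fix a mode, with wave number $k$ and ratio $\eta$. We claim that
\begin{equation}\label{e:resonant}
\frac12\int_{I_r}\tilde\sigma'e^{-2iky}\dd y=ik\int_{I_r}\tilde\sigma e^{-2iky}\dd y=-\iota t_r\eta^2+O(l_r\Lambda_r^6y_r^{-2}).
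\end{equation}
Expand the real parts in \eqref{e:control} into exponentials $e^{\pm2ik'y}$. If our mode is active, the exponential $e^{2iky}$ contributes exactly $-t_r\eta^2$. Each other exponential contributes at most $t_r(k/k')|\hat\chi(2l_r\Delta)|$ in absolute value, where $\Delta=|k\mp k'|$. By \eqref{e:gap}, $\Delta\ge1/(3\Lambda_r)$, and also $k/k'\le1+\Delta$. Since $|\hat\chi(s)|\lesssim s^{-4}$ and $l_r^4=y_r$, each such term is $O(t_r\Lambda_r^4/y_r)$. There are at most $2\Lambda_r^2$ of them, which proves \eqref{e:resonant}.

On $I_r$ we have $|V|\le y^{-2}$ and $|N_{j,n}|\le y^{-2}B_r$, and $\int_{I_r}|\tilde\sigma'|\lesssim l_r\Lambda_r^2/y_r$ is small. By \eqref{e:xi} and Gronwall's inequality,
\begin{equation}\label{e:inside}
|\xi(y)-\xi(y_r)|\lesssim l_r\Lambda_r^2y_r^{-1}B_r\qquad(y\in I_r).
\end{equation}
Now integrate \eqref{e:xi} over $I_r$, replacing $\bar\xi$ by $\bar\xi(y_r)$ in the first term. By \eqref{e:resonant} and \eqref{e:inside},
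\[
\frac{\xi(y_{r+1})}{B_r}=\eta\big(1-\iota t_r|\eta|^2\big)+O\big(l_r\Lambda_r^6y_r^{-2}+l_r^2\Lambda_r^4y_r^{-2}\big).
\]
The error is $O(l_r\Lambda_r^6y_r^{-7/4})$, uniformly over all modes, so it is at most $d_r$ for large $R$. The function $s(1-t_rs^2)$ increases on $[0,1]$ because $t_r\le\frac13$. By \eqref{e:Br},
\[
|\xi(y_{r+1})|\le(1-\iota t_r+d_r)B_r\le B_{r+1}.
\]
This is \eqref{e:induct} for $r+1$, so the construction continues on all of $[0,\infty)$.

By \eqref{e:inside}, $|\xi|\le\frac98B_r$ on $I_r$. Together with \eqref{e:start} this gives $|\xi(y)|\le4\eps_jB(\nu,y)$ for all $y$. Thus
\begin{equation}\label{e:final}
|\tilde u_{j,n}'|+k|\tilde u_{j,n}|\le10\,\eps_jB(n\omega_j,y)\qquad(n\ge1),
\end{equation}
and $(\tilde\sigma,\tilde u)\in\mathcal X$.

\smallskip\noindent\emph{Step 5: the fixed point.} The map just defined is continuous. Indeed, $V$ and each $N_{j,n}$ depend continuously on the input, the latter by dominated convergence. On a compact interval, $\tilde\sigma$ and each $\tilde u_{j,n}$ with $n\geq1$ are obtained by solving finitely many linear initial value problems and applying \eqref{e:control} finitely many times. Continuity of $\tilde u_{j,0}$ follows from the bounds \eqref{e:zero} and the uniqueness of the solution of $\cL U=-N_{j,0}$ in $H^2\cap H^1_0$.

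The Schauder--Tychonoff theorem gives a fixed point $(\sigma,u)$. The function $\sigma$ is smooth and vanishes on $[0,R]$. It therefore defines a smooth even speed equal to $1$ on $[-R,R]$. Since $x$ and $y$ are comparable and $\partial_x=e^{-\sigma}\partial_y$, \eqref{e:sigma} gives \eqref{e:cdecay}.

At the fixed point, \eqref{e:modes} and the equation for $u_{j,0}$ hold. By \eqref{e:zero}, \eqref{e:final} and $\nu\le\sqrt3\,k$, the series for $(u_j,\partial_tu_j)$ converges in $H^1_0\times L^2$, uniformly in $t$, and has norm $O(\eps_j)$. The odd extension of $\phi_j=K+u_j$ is therefore a finite-energy solution of \eqref{e:main} with period $2\pi/\omega_j$. It is not stationary, because $u_{j,1}'(0)\ne0$. A nonstationary periodic solution cannot satisfy \eqref{e:AS}, and $\eps_j\to0$. This proves Theorem \ref{t:wobble}. \qed

\begin{thebibliography}{99}

\bibitem{AS1} M. Alammari and S. Snelson, \emph{Linear and orbital stability analysis for solitary-wave solutions of variable-coefficient scalar field equations}, arXiv:2102.07347.

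\bibitem{AS2} M. Alammari and S. Snelson, \emph{Existence and stability of near-constant solutions of variable-coefficient scalar field equations}, arXiv:2104.13909.

\bibitem{BCLS} C. Blank, M. Chirilus-Bruckner, V. Lescarret and G. Schneider, \emph{Breather solutions in periodic media}, Comm. Math. Phys. 302 (2011).

\bibitem{CLY} G. Chen, Y. Li and Z. Yang, \emph{Asymptotic stability of moving kinks with an internal mode}, arXiv:2611.13279.

\bibitem{CM} S. Cuccagna and M. Maeda, \emph{Asymptotic stability of kink with internal modes under odd perturbation}, arXiv:2203.13468.

\bibitem{CM2} S. Cuccagna and M. Maeda, \emph{The asymptotic stability on the line of ground states of the pure power NLS with $0<|p-3|\ll1$}, J. Funct. Anal. 288 (2025).

\bibitem{DS} K. Datchev and J. Shapiro, \emph{Exponential time-decay for a one dimensional wave equation with coefficients of bounded variation}, arXiv:2211.00196.

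\bibitem{FZ} F. Fanelli and E. Zuazua, \emph{Weak observability estimates for 1-D wave equations with rough coefficients}, arXiv:1305.0530.

\bibitem{HOR} J. Henninger, S. Ohrem and W. Reichel, \emph{Breather solutions for semilinear wave equations}, arXiv:2505.13336.

\bibitem{KM} M. Kowalczyk and Y. Martel, \emph{Kink dynamics under odd perturbations for $(1+1)$-scalar field models with one internal mode}, arXiv:2203.04143.

\bibitem{KMM} M. Kowalczyk, Y. Martel and C. Mu\~noz, \emph{Kink dynamics in the $\phi^4$ model: asymptotic stability for odd perturbations in the energy space}, J. Amer. Math. Soc. 30 (2017); arXiv:1506.07420.

\bibitem{KMM2} M. Kowalczyk, Y. Martel and C. Mu\~noz, \emph{Soliton dynamics for the 1D NLKG equation with symmetry and in the absence of internal modes}, J. Eur. Math. Soc. 24 (2022); arXiv:1903.12460.

\bibitem{KMMV} M. Kowalczyk, Y. Martel, C. Mu\~noz and H. Van Den Bosch, \emph{A sufficient condition for asymptotic stability of kinks in general $(1+1)$-scalar field models}, Ann. PDE 7 (2021); arXiv:2008.01276.

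\bibitem{Na} S. N. Naboko, \emph{Dense point spectra of Schr\"odinger and Dirac operators}, Theoret. and Math. Phys. 68 (1986).

\bibitem{vNW} J. von Neumann and E. Wigner, \emph{\"Uber merkw\"urdige diskrete Eigenwerte}, Phys. Z. 30 (1929).

\bibitem{Sig} I. M. Sigal, \emph{Nonlinear wave and Schr\"odinger equations. I. Instability of periodic and quasiperiodic solutions}, Comm. Math. Phys. 153 (1993).

\bibitem{Si} B. Simon, \emph{Some Schr\"odinger operators with dense point spectrum}, Proc. Amer. Math. Soc. 125 (1997).

\bibitem{Sn} S. Snelson, \emph{Asymptotic stability for odd perturbations of the stationary kink in the variable-speed $\phi^4$ model}, Trans. Amer. Math. Soc. 370 (2018); arXiv:1603.07344.

\bibitem{SW} A. Soffer and M. I. Weinstein, \emph{Resonances, radiation damping and instability in Hamiltonian nonlinear wave equations}, Invent. Math. 136 (1999).

\end{thebibliography}

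\end{document}
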